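\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Distinct distances from a vertex of a convex polygon:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nivasch, Pach, Pinchasi, and Zerbib proved that every convex $n$-gon has a vertex with at least $(13/36+\varepsilon)n-O(1)$ distinct distances to the other vertices, where $\varepsilon=1/22701$. We give a shorter proof, in which one use of the pigeonhole principle replaces their main geometric lemma and their case analysis. It yields $\varepsilon=1/5832$. With the Cauchy--Schwarz inequality in place of the pigeonhole principle, it yields $\varepsilon=1/1200$.
\end{abstract}

\section{Introduction}

In 1946, Erd\H os \cite{E46} asked how few distinct distances can occur among $n$ points in the plane. Guth and Katz \cite{GK15} showed that there are always $\Omega(n/\log n)$ of them. For the version in which all distances are measured from one suitably chosen point of the set, a recent preprint \cite{OA26} gives the lower bound $n^{1-o(1)}$.

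For the vertices of a convex polygon the answer is linear in $n$, and the question is about the constant. Let $f_{\rm conv}(n)$ be the largest $k$ such that every (strictly) convex $n$-gon has a vertex with at least $k$ distinct distances to the other vertices. Erd\H os conjectured that the regular polygon is extremal, that is, $f_{\rm conv}(n)=\lfloor n/2\rfloor$. Altman \cite{Al63} proved that there are at least $\lfloor n/2\rfloor$ distances if they may be measured between any two vertices.

Moser \cite{Mo52} showed that $f_{\rm conv}(n)\ge n/3$ by cutting the polygon into three ``caps''. Szemer\'edi (see \cite{E75}) reached the same constant by counting isosceles triangles. Dumitrescu \cite{Du06} used both ideas to obtain $13n/36-O(1)$. Finally, Nivasch, Pach, Pinchasi, and Zerbib \cite{NPPZ13} raised the constant $13/36$ by $1/22701$. We give a simpler proof of their theorem, with a larger constant.

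\begin{theorem}\label{thm:main}
We have
$$f_{\rm conv}(n)\ge\left(\frac{13}{36}+\frac{1}{5832}\right)n-O(1).$$
\end{theorem}

The proof in \cite{NPPZ13} repeatedly removes three points determined by the smallest enclosing circle, and then distinguishes two cases, according to whether all the removed points stay close to the first three. If they do not, it needs a metric inequality for five-point caps, itself proved in several cases, and a count based on sorting the sides of a cap by length \cite[Lemmas 11 and 12]{NPPZ13}.

We borrow the removal process, and the way its steps are counted, from \cite{NPPZ13}. The new idea is to decide only afterwards where to cut the polygon into caps: we cut at a removed point that has many other removed points nearby. The pigeonhole principle always provides such a point, so neither the two cases nor the two lemmas are needed.

Section~\ref{sec:old} recalls, with proofs, what we use from the earlier arguments. Section~\ref{sec:witness} contains our only lemma on distances within a cap, and Section~\ref{sec:proof} completes the proof. In Section~\ref{sec:last} we improve the constant.

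\section{The earlier arguments: isosceles triangles and caps}\label{sec:old}

From now on, $P$ is the vertex set of a convex $n$-gon, ordered counterclockwise. An \emph{edge} is any pair of points of $P$. Since no three points of $P$ are collinear, the perpendicular bisector of an edge contains at most two of them.

\begin{definition}
An edge is \emph{good} if its perpendicular bisector contains at most one point of $P$.
\end{definition}

The first lemma is Szemer\'edi's double counting, as refined by Dumitrescu.

\begin{lemma}[\cite{Du06}]\label{lem:count}
If $P$ has $G$ good edges, then some point of $P$ has at least $\frac13(n-1+G/n)$ distinct distances to the other points.
\end{lemma}

\begin{proof}
Let $Z$ be the number of pairs $(p,\{a,b\})$ with $p,a,b\in P$ distinct and $|pa|=|pb|$. Counting by the edge $ab$ gives $Z\le n(n-1)-G$.

Suppose that for each $p\in P$ the other $n-1$ points lie on at most $k$ circles centered at $p$. A circle with $c$ points contributes $\binom c2$ to $Z$, and $\binom c2\ge 2c-3$ because $(c-2)(c-3)\ge0$ for every integer $c$. Hence $Z\ge n\bigl(2(n-1)-3k\bigr)$. The two estimates give $3k\ge n-1+G/n$.
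\end{proof}

\begin{definition}
Let $y_1,\ldots,y_t$ be points of $P$ in counterclockwise order, not necessarily consecutive in $P$. They form a \emph{cap} if $\angle y_1y_jy_t\ge\pi/2$ for all $1<j<t$. We call $y_1,y_t$ the \emph{endpoints} of the cap, and the others its \emph{inner points}. Any sequence of at most two points is a cap without inner points.
\end{definition}

The rays from a vertex of a convex polygon to the other vertices appear in the same order as those vertices, and they fit in an angle smaller than $\pi$. Thus, if $a,a',y,b',b\in P$ are in counterclockwise order, where $a=a'$ and $b'=b$ are allowed, then
\begin{equation}\label{eq:angle}
\angle a'yb'\ge\angle ayb.
\end{equation}
In particular, a subsequence of a cap is again a cap.

\begin{lemma}[Moser \cite{Mo52}]\label{lem:three}
Every $S\subseteq P$ with $|S|\ge3$ contains three distinct points $x,y,z$, in counterclockwise order, such that the points of $S$ from $x$ to $y$, those from $y$ to $z$, and those from $z$ to $x$ form three caps.
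\end{lemma}

\begin{proof}
Let $D$ be the smallest disk containing $S$. Its center lies in the convex hull of $S\cap\partial D$, since otherwise a small shift of the center would allow a smaller radius. So either two points of $S$ form a diameter of $D$, or three points of $S\cap\partial D$ form a triangle with the center in its interior. The diameter, or each side of the triangle, cuts off regions no larger than a half-disk. By Thales' theorem, the points of $S$ in each such region form a cap. If this produces only two caps, split one of them at an inner point.
\end{proof}

Dumitrescu found $n^2/12$ good edges inside the three caps of $P$, and this was improved to $n^2/11.981$ in \cite{NPPZ13}. We prove the following bound, whose leading coefficient is about $1/11.926$.

\begin{theorem}\label{thm:good}
The set $P$ has at least $\left(\frac1{12}+\frac1{1944}\right)n^2-O(n)$ good edges.
\end{theorem}

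By Lemma~\ref{lem:count}, this implies Theorem~\ref{thm:main}.

\section{One lemma on witnesses}\label{sec:witness}

The \emph{span} of a cap $y_1,\ldots,y_t$ is the set of points of $P$ that we pass strictly between $y_1$ and $y_t$ when moving counterclockwise; it is empty if $t\le1$. A point of the span that does not belong to the cap is an \emph{intruder}. The next lemma is a variant of \cite[Lemmas 6 and 10]{NPPZ13}.

\begin{lemma}\label{lem:ends}
If a cap has $u$ inner points and $v$ intruders, then at least $u-v$ of the edges joining an endpoint to an inner point are good.
\end{lemma}

\begin{proof}
Let the cap be $y_1,\ldots,y_t$; we may assume that $t\ge3$. Call a point of the span a \emph{witness} for the edge $y_jy_l$ if it lies between $y_j$ and $y_l$ and is equidistant from them. By convexity, the perpendicular bisector of an edge contains at most one point of $P$ on each side of the edge. So an edge without a witness is good. We are considering $2u$ edges, and the span has $u+v$ points. It therefore suffices to show that each point $w$ of the span is a witness for at most one of these edges.

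If $w$ precedes $y_j$ and $j<l$, then \eqref{eq:angle} gives $\angle wy_jy_l\ge\angle y_1y_jy_t\ge\pi/2$, and so $|wy_j|<|wy_l|$. The same holds in the opposite direction. Thus \emph{the distances from $w$ to the points of the cap strictly increase as we move from $w$ towards either endpoint.}

By symmetry, assume that $|wy_1|\le|wy_t|$. Every inner point $y_j$ preceding $w$ satisfies $|wy_j|<|wy_1|\le|wy_t|$, so $w$ is not a witness for $y_jy_t$. The points of the cap following $w$ are at distinct distances from $w$, so $w$ is a witness for at most one edge $y_1y_j$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Assume that $n\ge18$, and put $r=\lfloor n/18\rfloor$. We collect good edges in $3r$ rounds. In each round we take three caps with disjoint spans, made of points that have not yet been deleted. We collect the edges supplied by Lemma~\ref{lem:ends}, and then delete the endpoints of the caps. Every collected edge loses one of its points at the end of its round, so no edge is collected twice. Good edges, spans, and intruders always refer to the original set $P$.

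\medskip
\noindent{\bf The first $r$ rounds.}
In round $i\le r$, use the caps that Lemma~\ref{lem:three} gives for the set of remaining points. Color their three endpoints red as they are deleted. The caps have $n-3i$ inner points in total, and their intruders are the $3(i-1)$ red points of the earlier rounds. Hence round $i$ yields at least $n-6i$ good edges.

\medskip
\noindent{\bf Choosing where to cut.}
Divide $P$ into $18$ blocks, each consisting of at most $r+1$ consecutive points. There are $3r$ red points, so some block $B$ contains at least $r/6$ of them. Pick a red point $x\in B$, and go back to the three caps of the round in which $x$ was deleted. Drop all red points from them. What is left are three caps with disjoint spans, which partition the $n-3r$ non-red points.

\medskip
\noindent{\bf The last $2r$ rounds.}
Use these three caps in all remaining rounds, so that each round shortens each cap by one point at either end, until it is empty. In round $i=r+s$, the caps have at least $n-3r-6s$ inner points in total. All their intruders are red, so there are at most $3r$ of them. Once again, round $i$ yields at least
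$$(n-3r-6s)-3r=n-6i$$
good edges, and it yields one more for each red point that is not an intruder.

Suppose that $q$ is an intruder in round $r+s$, in the cap that started as $y_1,\ldots,y_t$. Then $q$ lies between $y_s$ and $y_{t+1-s}$, while $x$ lies outside the arc from $y_1$ to $y_t$. Consequently,
\begin{equation}\label{eq:far}
\text{both arcs between $x$ and $q$ contain at least $s$ non-red points.}
\end{equation}
Any two points of $B$ are joined by an arc with at most $r-1$ points between them. So no point of $B$ is an intruder when $s\ge r$, and each of the last $r$ rounds yields at least $r/6$ additional good edges.

Altogether, the number of good edges is at least
$$\sum_{i=1}^{3r}(n-6i)+\frac{r^2}{6}=3rn-9r(3r+1)+\frac{r^2}{6}=\frac{n^2}{12}+\frac{n^2}{1944}-O(n).\qedhere$$
\end{proof}

\section{Concluding remarks}\label{sec:last}

\paragraph{A better constant.}
Choosing $x$ by averaging gives more. Run $r=\lfloor n/15\rfloor$ rounds of the first kind and $h=\lfloor n/10\rfloor$ rounds of the second kind. For red points $x$ and $q$, let $d(x,q)$ be the smaller of the numbers of non-red points on the two arcs between them, with $d(x,x)=0$. By \eqref{eq:far}, if we cut at $x$, then $q$ is not an intruder in round $r+s$ whenever $s>d(x,q)$. Since $r+h=n/6-O(1)$, we collect at least $n^2/12+A(x)-O(n)$ good edges, where
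$$A(x)=\sum_{q\text{ red}}\max\{h-d(x,q),0\}.$$

The $m=n-3r$ non-red points divide the boundary of the polygon into $m$ gaps. Consider the $m$ windows formed by $h$ consecutive gaps, and let $n_W$ be the number of red points in the window $W$. Each red point lies in $h$ windows. As $h\le m/2$, red points $x$ and $q$ lie together in exactly $\max\{h-d(x,q),0\}$ windows. By the Cauchy--Schwarz inequality,
$$\sum_{x\text{ red}}A(x)=\sum_W n_W^2\ge\frac{(3rh)^2}{m}.$$
So some red point $x$ has $A(x)\ge 3rh^2/m=n^2/400-O(n)$, and Lemma~\ref{lem:count} gives
$$f_{\rm conv}(n)\ge\left(\frac{13}{36}+\frac1{1200}\right)n-O(1).$$

\paragraph{The number of isosceles triangles.}
The same count shows that the quantity $Z$ in the proof of Lemma~\ref{lem:count} is at most $\left(\frac{11}{12}-\frac1{400}\right)n^2+O(n)$. On the other hand, as observed in \cite{NPPZ13}, equally spaced points on a short circular arc, together with the center of the circle, have $Z\ge 3n^2/4-O(n)$. An upper bound on $Z$ alone therefore cannot carry this method beyond $5n/12$, which falls short of Erd\H os's conjecture.

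\end{document}
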